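\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\bpar}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\ipar}[1]{\medskip\noindent\textit{#1}}
\newcommand{\MwCut}{\textnormal{\textsc{MwCut}}_{\max}}
\newcommand{\BalPart}{\textnormal{\textsc{Part}}_{\max}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\epsilon}

\title{Approximating Min-Max Multiway Cuts\\ in Minor-Closed Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{min-max multiway cut problem} asks to divide the vertices of an edge-weighted graph with $k$ terminals into $k$ parts, one per terminal, so that the largest weight leaving a part is as small as possible. The parts need not be connected. The best known approximation ratio was $2+\eps$ for trees and, for graphs excluding a minor, a constant that grows with the minor.

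We first determine which minor-closed classes admit a polynomial-time approximation scheme. Unless $\mathrm{P}=\mathrm{NP}$, they are exactly the classes of bounded treewidth. On all others, and in particular on planar graphs, every ratio below $7/5$ is NP-hard.

We then give a $(2+\eps)$-approximation for every class that excludes a minor, so the ratio does not depend on the minor. The same ratio holds for min-max balanced $k$-partitioning, with parts of at most twice the prescribed size.
\end{abstract}

\section{Introduction}

An instance of the \emph{min-max multiway cut problem}, $\MwCut$, consists of an edge-weighted graph $G=(V,E,\omega)$ on $n$ vertices and a set $\Gamma\subseteq V$ of $k$ \emph{terminals}. A solution is a partition of $V$ into $k$ parts, each with exactly one terminal, and its cost is the largest total weight of the edges leaving one part. A part need not induce a connected subgraph. In \emph{min-max $k$-partitioning}, $\BalPart$, the cost is the same, there are no terminals, and each of the $k$ parts may have at most $\lceil n/k\rceil$ vertices.

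\ipar{Trees.}
Svitkina and Tardos~\cite{ST} introduced $\MwCut$ in 2004. They proved it NP-hard on trees and gave a $(2+\eps)$-approximation for this case. Their algorithm cuts the tree into pieces, controlling both the largest and the total boundary weight, and then distributes the pieces among the terminals. To our knowledge this ratio has not been improved, and it was open whether trees admit a polynomial-time approximation scheme (PTAS).

\ipar{Graphs excluding a minor.}
Bansal et al.~\cite{Bansal} gave an $O(\sqrt{\log n\log k})$-approximation for both problems on arbitrary graphs, and an $O(r^2)$-approximation on graphs with no $K_{r,r}$ minor. For $\BalPart$ their parts have up to $(2+\eps)n/k$ vertices, and the hidden constants depend on $\eps$. The min-sum multiway cut problem has a PTAS on planar graphs~\cite{BHKM}. For $\MwCut$ on planar graphs we know of neither an earlier PTAS nor an earlier result excluding one.

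\bpar{Our results.}
In Section~\ref{sec:ptas} we settle the existence of a PTAS for every minor-closed class.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal G$ be a minor-closed class of graphs.
\begin{description}
\item{(a)} If $\mathcal G$ has bounded treewidth, then $\MwCut$ has a PTAS on $\mathcal G$.
\item{(b)} Otherwise it is NP-hard to approximate $\MwCut$ on $\mathcal G$ within any ratio below $7/5$. This holds for planar graphs with weights in $\{1,2,3\}$.
\end{description}
\end{theorem}

Part~(a) lowers the ratio for trees from $2+\eps$ to $1+\eps$. Part~(b) separates the min-max objective from the min-sum objective on planar graphs. In Sections~\ref{sec:minor} and~\ref{sec:hosts} we show that the ratio previously known for trees is attainable whenever any minor is excluded.

\begin{theorem}\label{thm:minor}
For all fixed $h$ and $\eps>0$, on $K_h$-minor-free graphs:
\begin{description}
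\item{(a)} $\MwCut$ has a polynomial-time $(2+\eps)$-approximation algorithm.
\item{(b)} In polynomial time one can find a partition into $k$ parts of at most $2\lceil n/k\rceil$ vertices whose cost is at most $2+\eps$ times the optimum of $\BalPart$.
\end{description}
\end{theorem}

Unlike in~\cite{Bansal}, the excluded minor affects only the running time. For a proper minor-closed class of unbounded treewidth, the approximation threshold of $\MwCut$ therefore lies between $7/5$ and $2$. We do not determine its exact value.

The main step towards Theorem~\ref{thm:minor} is to cut the graph into pieces while losing only a factor $1+\eps$ in the bounds on both the largest and the total boundary weight. We reduce this task to a local problem, that of finding a constant number of pieces.

\bpar{Other related work.}
On arbitrary graphs, R\"acke and Stotz~\cite{RS} approximate $\BalPart$ within $O(\log^{1.5}n\log\log n)$ while exceeding the size bound by a factor $1+\eps$. Chandrasekaran and Wang~\cite{CW} study $\ell_p$-norms of the boundary weights. If the parts must be connected, the problem changes. That variant has an FPTAS for bounded treewidth~\cite{KT}. On trees, Atalig et al.~\cite{ACKMT} reduce its multicut version to finding a single part, which they call a \emph{local cut}. We use this name for our oracle problem, which involves several pieces at once.

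To solve the local problem we pass to graphs of logarithmic treewidth. Embeddings of minor-free metrics into polylogarithmic treewidth with expected distortion $1+\eps$ are due to Cohen-Addad et al.~\cite{CLPP}. Le~\cite{Le} recently reached treewidth $O(\log n/\eps)$ for planar metrics. He builds balanced cuts in planar and minor-free graphs from the ball-hitting theorem of~\cite{Balls}, which we also use. Section~\ref{sec:hosts} proves a cut version of such embeddings. It is a tool, included in full because we need it in this particular form.

\section{Preliminaries}\label{sec:prelim}

Edge weights are positive rationals with sum $W$, and we assume $E\neq\emptyset$ and $h\ge5$. The \emph{boundary} $\delta(X)$ of $X\subseteq V$ is the total weight of the edges with exactly one end in $X$. We write $\delta_H$ for the boundary in another graph $H$, and $\deg(v)=\delta(\{v\})$. Boundaries are subadditive, and $\delta(X)$ is the sum of the boundaries of the components of $G[X]$. Throughout, $\eps$ is small and $1/\eps$ is an integer. The notation $O(\eps)$ hides absolute constants only.

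\bpar{Small weights.}
A \emph{$\rho$-test} takes an instance with integer weights and a positive integer $L$. In time polynomial in $n$, $W$ and $L$ it returns a solution of cost at most $\rho L$ or fails, and it may fail only if $\opt>L$. For $\BalPart$ the solution may have the larger parts allowed in Theorem~\ref{thm:minor}(b).

\begin{lemma}\label{lem:test}
If $\rho(1+\eps)<3$, a $\rho$-test yields a polynomial-time $\rho(1+\eps)^2$-approximation.
\end{lemma}

\begin{proof}
For a guess $\Lambda$, run the test with weights $\lceil |E|\min\{\omega(e),3\Lambda\}/(\eps\Lambda)\rceil$ and $L=|E|/\eps+|E|$. It succeeds if $\opt\le\Lambda$. Since $\rho L<3|E|/\eps$, a returned solution cuts no edge with $\omega(e)\ge3\Lambda$, so its true cost is at most $\rho(1+\eps)\Lambda$. Try $\Lambda=(1+\eps)^i\min_e\omega(e)/3$ for $i=0,1,\dots$ and stop at the first success. If $\opt=0$, the first guess gives cost below $\min_e\omega(e)$, hence cost $0$. Otherwise we stop with $\Lambda\le(1+\eps)\opt$.
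\end{proof}

From now on the weights are integers, and ``polynomial'' means polynomial in $n$, $W$ and $L$.

\bpar{Known tools.}
The first tool is the uncrossing step of~\cite{ST}.

\begin{lemma}\label{lem:uncross}
Given sets $X_1,\dots,X_r$ covering $V$, one can find in polynomial time a partition of $V$ into possibly empty sets $X_i'\subseteq X_i$ with $\delta(X_i')\le\delta(X_i)$.
\end{lemma}

\begin{proof}
We have $\delta(X\setminus Y)+\delta(Y\setminus X)\le\delta(X)+\delta(Y)$. So $X\cap Y$ can be deleted from one of $X,Y$ without increasing its boundary. Do this once for each pair.
\end{proof}

\begin{lemma}[DeVos et al.~\cite{DeVos}]\label{lem:devos}
For all $h$ and $j\ge2$ there is a $t$ such that the vertices of any $K_h$-minor-free graph can be split into $j$ classes so that deleting any one class leaves treewidth less than $t$.
\end{lemma}

\begin{lemma}[Bousquet et al.~\cite{Balls}]\label{lem:balls}
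For every $h$ there is a $c_h$ with the following property. If a family of balls, of arbitrary radii, in an unweighted $K_h$-minor-free graph has at most $\nu$ pairwise disjoint members, then some set of at most $c_h\nu$ vertices meets all of its members. Such a set can be found in polynomial time.
\end{lemma}

\section{Approximation Schemes for $\MwCut$}\label{sec:ptas}

This section proves Theorem~\ref{thm:dichotomy}.

\subsection{Graphs of Bounded Treewidth}

We combine the rounding of Hochbaum and Shmoys~\cite{HS} with a dynamic program that counts pieces by type, as Feldmann and Foschini~\cite{FF} do for the sizes of subtrees.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
By Lemma~\ref{lem:test} it suffices to give a $(1+2\eps)$-test. A \emph{piece} is a set $P$ with at most one terminal and $\delta(P)\le L$. It is \emph{small} if it has no terminal and $\delta(P)\le\eps L$, and \emph{large} otherwise. The \emph{type} of a large piece consists of $|P\cap\Gamma|$ and of $\delta(P)$ rounded up to a multiple of $\eps^2L$. The \emph{profile} of a partition into pieces records $\sum_P\delta(P)$ and the number of large pieces of each type. There are polynomially many profiles.

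A profile is \emph{good} if $\sum_P\delta(P)\le kL$ and its large pieces can be put into $k$ bins, each with one terminal and with rounded boundaries summing to at most $(1+2\eps)L$. Up to types, a bin has a constant number of possible contents. So we can test a profile by trying all multiplicities of these contents.

If $\opt\le L$, the components of the optimal parts have a good profile. Indeed, a part has at most $1/\eps+1$ large components, so rounding adds at most $2\eps L$. Conversely, given a partition with a good profile, pack its large pieces and then add each small piece to a bin whose current sum of boundaries is least. That sum is at most $L$, so the final cost is at most $(1+2\eps)L$.

It remains to find such a partition. Process a nice tree decomposition bottom-up, introducing each edge once. A state consists of a partition of the current bag into \emph{open} pieces and the profile of the \emph{closed} pieces. For each open piece it also records the weight of the introduced edges leaving it and whether it contains a forgotten terminal. A piece is closed when its last vertex in the bag is forgotten. At a join node the two partitions must agree and the counters are added. States that violate the definition of a piece are discarded. The number of states is polynomial. Each final state comes with a partition having its profile, and the profile of every partition into connected pieces is reached.
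\end{proof}

\subsection{NP-Hardness for Planar Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
A minor-closed class of unbounded treewidth contains all planar graphs~\cite{GM5}. We reduce from satisfiability of formulas with at most three literals per clause and a planar variable--clause incidence graph, which is NP-complete~\cite{Lich}. Fix a plane drawing of such a formula with $m$ clauses. Edges below have weight $1$ unless stated otherwise.

For a variable with $r$ occurrences let $p=\max\{r,2\}$. Create a cycle $y_1\dots y_{2p}$ of non-terminals, its \emph{ring}, indexed modulo $2p$. For each $j$, draw outside the ring a non-terminal $x_j$ and a terminal $t_j$ adjacent to $y_j$, $y_{j+1}$ and $x_j$. Each clause becomes a terminal. Number the occurrences of the variable in their cyclic order. Join the clause of the $i$th occurrence to $x_{2i-1}$ if the occurrence is positive, and to $x_{2i}$ if it is negative. Let $\sigma\ge m$ be the sum of the numbers $p$, and add $\sigma-m$ isolated \emph{spare} terminals.

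A \emph{plug} is a triangle of new terminals with edge weights $2,2,3$. It is attached to a vertex by a unit edge from the common end of its two edges of weight $2$. Attach plugs until every $x_j$ has weighted degree $4$, every clause has degree $3$, and every spare terminal has degree $1$. The graph is planar. It has $4\sigma$ non-terminals, all of degree $4$. Each $t_j$ has degree $3$, and each plug terminal has degree $5$. We show that $\opt\le5$ if the formula is satisfiable, and $\opt\ge7$ otherwise.

Consider a part with terminal $t$. Its boundary is
\[
\deg(t)+\sum_C\bigl(\delta(C)-2e(t,C)\bigr),
\]
where $C$ ranges over the components induced by its non-terminals and $e(t,C)\le2$ counts the edges from $t$ to $C$. Here $\delta(C)=4$ if $|C|=1$, $\delta(C)=6$ if $|C|=2$, and otherwise $\delta(C)$ is even and at least $8$. So each term of the sum is even and at least $2$, and the boundary is odd. It is at most $5$ exactly when the part is $\{t\}$ or one of the following:
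\begin{itemize}
\item a spare terminal with any one non-terminal;
\item a terminal of degree $3$ with one adjacent non-terminal;
\item a terminal $t_j$ with its \emph{pair} $\{y_j,y_{j+1}\}$.
\end{itemize}

Suppose the formula is satisfiable. For a true variable give the odd $t_j$ their pairs, and for a false variable the even $t_j$. Every other $t_j$ takes $x_j$. This leaves $\sigma$ vertices $x_j$. Each clause takes one belonging to a true literal, and the spare terminals take the rest. The cost is $5$.

Conversely, a solution of cost below $7$ has cost at most $5$. Only the $3\sigma$ terminals outside the plugs can hold non-terminals, and at most $\sigma$ of them hold pairs. Since there are $4\sigma$ non-terminals, each of these terminals holds at least one, and each ring is covered by pairs. Thus on each ring the pairs are held by all odd $t_j$ or by all even $t_j$. Make the variable true in the first case and false in the second. A terminal $t_j$ without its pair must hold $x_j$. So if a clause holds $x_j$, then $t_j$ holds its pair and the corresponding literal is true.
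\end{proof}

\section{Algorithms for Minor-Free Graphs}\label{sec:minor}

We turn to Theorem~\ref{thm:minor} and treat both problems together. Let $|\Gamma|\le k$ and $s\ge n/k$. A subset of $V$ is \emph{admissible} if it has at most one terminal and at most $s$ vertices. For $\MwCut$ we take $s=n$. For $\BalPart$ we take $\Gamma=\emptyset$ and $s=\lceil n/k\rceil$.

\begin{lemma}\label{lem:cutting}
Let $G$ be $K_h$-minor-free, and suppose that $V$ has a partition into at most $k$ admissible sets of boundary at most $L$. Then in polynomial time one can partition $V$ into admissible pieces $P$ with $\delta(P)\le(1+\eps)L$ and $\sum_P\delta(P)\le(1+O(\eps))kL$.
\end{lemma}

\ipar{Intuitions.}
Bansal et al.~\cite{Bansal} cover $V$ fractionally by single pieces and remove sampled pieces one after another. An edge can then be cut from either end, which doubles the bound on the total boundary even if the cover is optimal. We cover $V$ by \emph{groups} of pieces, so that only the edges leaving a group are doubled. In a minor-free graph, groups of constant size make these edges negligible. The best group can be found in a graph of logarithmic treewidth, because it takes only a constant number of labels to describe.

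\subsection{Computing Local Cuts}

A \emph{host} of $G$ is a graph $H$ with positive integer weights and $V\subseteq V(H)$, together with a map $\pi\colon V(H)\to V$ that is the identity on $V$, such that:
\begin{description}
\item[(H1)] $\delta(X\cap V)\le\delta_H(X)$ for all $X\subseteq V(H)$.
\item[(H2)] $\pi$ maps adjacent vertices to equal or adjacent vertices.
\end{description}
For $Y\subseteq V$ let $\hat Y=\pi^{-1}(Y)$. By (H1), $\delta_H(\hat Y)\ge\delta(Y)$. The next lemma is proved in Section~\ref{sec:hosts}.

\begin{lemma}\label{lem:hosts}
Fix $h$ and $\eta\in(0,1)$. For a $K_h$-minor-free graph $G$ one can compute in polynomial time a list of hosts, with tree decompositions of width $O(\log(nW))$, such that for every $Y\subseteq V$ the average of $\delta_H(\hat Y)$ over the list is at most $(1+\eta)\delta(Y)$.
\end{lemma}

Fix this list for $\eta=\eps^2$, and let $q=q(h,\eps)$ be a constant chosen below. A \emph{local cut} $g$ consists of a host $H$ on the list and disjoint, possibly empty, sets $S_1,\dots,S_q\subseteq V(H)$ such that each $S_i\cap V$ is admissible and $\delta_H(S_i)\le(1+\eps)L$. Vertices of $S_i$ have \emph{label} $i$, and all others have label $0$. With $S=\bigcup_iS_i$, put
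\[
V_g=S\cap V,\qquad \cost(g)=\delta_H(S)+\sum_{i=1}^q\delta_H(S_i).
\]
Thus $\cost(g)$ is twice the weight of the edges of $H$ whose ends have different labels. Consider the linear program
\begin{equation}\label{eq:lp}
\text{minimize }\sum_g\cost(g)\,x_g\quad\text{subject to}\quad\sum_{g:\,v\in V_g}x_g\ge1\ \ \forall v\in V,\qquad x\ge0.
\end{equation}

\begin{observation}\label{obs:lp}
If \eqref{eq:lp} is feasible, an optimal solution of polynomial support can be found in polynomial time.
\end{observation}

\begin{proof}
By the ellipsoid method~\cite{GLS} it suffices to separate the dual, that is, to minimize $\cost(g)-\sum_{v\in V_g}y_v$ for given $y$. For each host, run a dynamic program over its tree decomposition. A state is a labeling of the bag, together with three counters for each $i\ge1$: the boundary of $S_i$ so far, and its numbers of terminals and of vertices of $V$. The objective is a sum over edges and vertices, so each state stores one best value. There are $(q+1)^{O(\log(nW))}(nL)^{O(q)}$ states per bag, which is polynomial.
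\end{proof}

\subsection{Main Algorithm}

\begin{claim}\label{cl:value}
Under the assumption of Lemma~\ref{lem:cutting}, the value of \eqref{eq:lp} is at most $(1+O(\eps))kL$.
\end{claim}

\begin{proof}
Take as pieces the components of the parts of the assumed partition, so $\sum_P\delta(P)\le kL$. The \emph{mass} of a set $P$ is $\delta(P)/L+|P\cap\Gamma|+|P|/s$. Each piece has mass at most $3$, and the total mass is at most $3k$. Contracting the pieces gives a $K_h$-minor-free graph. Apply Lemma~\ref{lem:devos} to it with $j=1/\eps$ and \emph{remove} the class of least mass, which is at most $3\eps k$. The rest has a rooted tree decomposition with bags of at most $t$ pieces.

While the remaining mass exceeds $t/\eps$, take a lowest node whose subtree contains remaining pieces of total mass above $t/\eps$. Remove the remaining pieces in its bag. Then, for each child, set aside the remaining pieces in that child's subtree as one \emph{group}. The pieces left at the end form a last group. There are at most $3\eps k/t$ steps, each removing mass at most $3t$. So the removed pieces have mass at most $12\eps k$ in all, each group has mass at most $t/\eps$, and no edge joins two groups.

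Within a group, merge two pieces of mass at most $1/2$ as long as possible. A merged piece has no terminal and has mass at most $1$, so it is admissible and has boundary at most $L$. Merging increases neither the total mass nor the total boundary. Each group now has at most $q:=2t/\eps+1$ pieces.

By Lemma~\ref{lem:hosts}, some host $H$ satisfies $\sum_P(\delta_H(\hat P)-\delta(P))\le\eps^2kL$, where the sum includes the removed pieces. All terms are nonnegative, so at most $\eps k$ of them exceed $\eps L$. Remove those pieces too. The family $\mathcal R$ of removed pieces satisfies
\[
\sum_{P\in\mathcal R}\delta(P)\le13\eps kL,\qquad \sum_{P\in\mathcal R}\delta_H(\hat P)\le14\eps kL .
\]
The sets $\hat P$, for the pieces left in one group, form a local cut in $H$. By (H2), an edge of $H$ leaving their union ends in $\hat P$ for some $P\in\mathcal R$. Hence these local cuts cost at most $(1+\eps^2+14\eps)kL$ together.

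For each $P\in\mathcal R$, Lemma~\ref{lem:hosts} also gives a host in which $\hat P$ has boundary at most $(1+\eps^2)\delta(P)$. There $\hat P$ alone is a local cut of cost at most $4\delta(P)$. All these local cuts cover $V$, at total cost at most $(1+67\eps)kL$.
\end{proof}

The rounding is a deterministic form of the sampling used in~\cite{KlT,Bansal}.

\begin{proof}[Proof of Lemma~\ref{lem:cutting}]
Compute an optimal $x$ by Observation~\ref{obs:lp}. For $R\subseteq V$, let $c_R(g)$ be twice the weight of the edges of $G[R]$ whose ends have different labels in $g$, and let $\Phi(R)=\sum_gx_gc_R(g)$. Applying (H1) to $S$ and to each $S_i$ gives $c_V(g)\le\cost(g)$. So $\Phi(V)\le(1+O(\eps))kL$ by Claim~\ref{cl:value}.

The value $\Phi(R)$ is a sum of nonnegative terms, one for each edge of $G[R]$. Deleting $V_g$ from $R$ deletes the terms of the edges with an end in $V_g$. The constraints of \eqref{eq:lp} therefore give
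\[
\sum_gx_g\bigl(\Phi(R)-\Phi(R\setminus V_g)\bigr)\;\ge\;\Phi(R)\;=\;\sum_gx_gc_R(g).
\]
A local cut with $V_g\cap R=\emptyset$ contributes zero to both sides. So if $R\ne\emptyset$, some $g$ in the support of $x$ has $V_g\cap R\neq\emptyset$ and $c_R(g)\le\Phi(R)-\Phi(R\setminus V_g)$.

Start with $R=V$. Repeatedly choose such a $g$, output its nonempty sets $S_i\cap R$ as \emph{fragments}, and delete $V_g$ from $R$. The fragments partition $V$. An edge between two fragments contributes twice its weight to $c_R(g)$ in the first step that deletes one of its ends. Hence the boundaries of the fragments sum to at most $\Phi(V)$.

Replace each fragment $S_i\cap R$ by the whole set $S_i\cap V$ if the latter has smaller boundary. The resulting sets are admissible and cover $V$, and their total boundary has not grown. By (H1), each has boundary at most $\delta_H(S_i)\le(1+\eps)L$. Subsets of admissible sets are admissible, so Lemma~\ref{lem:uncross} gives the required partition.
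\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
By Lemma~\ref{lem:test} it suffices to give $(2+O(\eps))$-tests. Run the algorithm of Lemma~\ref{lem:cutting}, and fail if it does not produce the stated partition.

(a) Open one bin for each piece with a terminal. Add every other piece to a bin whose current sum of boundaries is least. That sum is at most $(1+O(\eps))L$, so each bin ends with at most $(2+O(\eps))L$.

(b) Add empty pieces until their number is a multiple of $k$. Sort the pieces by decreasing boundary and split the list into blocks of $k$. Do the same by decreasing size. View each piece as an edge joining its two blocks. This gives a $k$-regular bipartite multigraph, which by K\H{o}nig's theorem splits into $k$ perfect matchings. Each matching defines a part with one piece from every block of both lists. In either list, a piece outside the first block is no larger than the average of the preceding block. So each part has boundary at most $(1+\eps)L+\frac1k\sum_P\delta(P)\le(2+O(\eps))L$, and at most $s+n/k\le2s$ vertices.
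\end{proof}

\section{Hosts of Logarithmic Treewidth}\label{sec:hosts}

It remains to prove Lemma~\ref{lem:hosts}.

\ipar{Basic ideas.}
We split the graph along a balanced cut, reroute each cut edge through one of $O(K)$ portal vertices, and recurse. The cut is chosen so that rerouting adds only an $O(1/K)$ fraction to the total weight. For logarithmic $K$ this gives one host of nearly the same total weight as the graph. Averaging then turns this bound into a bound for every cut.

\subsection{Computing Balanced Cuts}

Let $J$ be a $K_h$-minor-free graph with $N$ vertices and total edge weight $\Omega>0$. Distances and path lengths count edges and ignore weights. In this subsection $O(1)$ depends only on $h$. Fix an integer $K\ge4h$ and a set $M\subseteq V(J)$ with $|M|\ge8hK$. Define
\[
\mu(v)=\frac1N+\frac{1_{v\in M}}{|M|}+\frac{\deg(v)}{2\Omega},\qquad\text{so that }\mu(V(J))=3.
\]
A \emph{routing} of an edge set $F$ consists of a vertex set $\Pi$ of \emph{portals} and, for each $e\in F$, a path $Q_e$ from an end of $e$ to $\Pi$. If $U$ is the set of vertices on these paths, the \emph{price} of the routing is
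\[
\frac{|\Pi|}{K}+K\mu(U\setminus\Pi)+\frac K\Omega\sum_{e\in F}\omega(e)|Q_e| .
\]
Each edge set below is computed together with a routing, whose price we call the price of the set. By combining routings, any subset of $F_1\cup F_2$ has price at most the sum of the prices of $F_1$ and $F_2$.

For the next two statements fix $C\subseteq V(J)$ with $J[C]$ connected. Let $d$ be the distance in $J[C]$, and let $\partial Z$ be the set of edges between $Z$ and $C\setminus Z$. We use a random threshold proportional to the distance from the portals, as in~\cite{CKR}.

\begin{observation}\label{obs:smooth}
For nonempty $Y,\Pi\subseteq C$ and $\theta\in[0,\frac13]$, let $Y_\theta=\{z\in C: d(z,Y)\le\theta\,d(z,\Pi)\}$. Suppose that, for every $\theta$, a set $U$ contains the inner ends of all edges of $\partial Y_\theta$. Then one can find a $\theta$ with
\[
\sum_{uv\in\partial Y_\theta,\ u\in Y_\theta}\omega(uv)\,d(u,\Pi)\;\le\;12\,\Omega\,\mu(U\setminus\Pi).
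\]
Moreover, a shortest path from a vertex of $Y_\theta$ to $Y$ stays in $Y_\theta$.
\end{observation}

\begin{proof}
For an edge $uv$ let $a=d(u,Y)$ and $b=d(u,\Pi)>0$. If $u\in Y_\theta$ and $v\notin Y_\theta$, then $a\le\theta b$ and $a+1>\theta(b-1)$, so $\theta b\in[a,a+2)$. For uniform $\theta$ this has probability at most $6/b$. The expected sum is thus at most $6\sum_{u\in U\setminus\Pi}\deg(u)\le12\Omega\mu(U\setminus\Pi)$. There are at most $N$ distinct sets $Y_\theta$ to try. Finally, a step towards $Y$ lowers $d(\cdot,Y)$ by $1$ and $\theta\,d(\cdot,\Pi)$ by at most $1/3$.
\end{proof}

\begin{lemma}\label{lem:hops}
One can compute a connected graph on $C$, whose edges we call \emph{hops}, such that:
\begin{description}
\item{(a)} For each hop $xy$ one can find a connected set $Z\subseteq C$ containing $x$ and $y$, with $\mu(Z\setminus\{x,y\})\le1/K^2$ and with $\partial Z$ of price at most $27/K$.
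\item{(b)} For each nonempty $A\subseteq C$ one can find a set $Z\supseteq A$, all within $K$ hops of $A$, with $\partial Z$ of price $O(1)$.
\end{description}
\end{lemma}

\begin{proof}
At most $3K^2$ balls of $J[C]$ with measure at least $1/K^2$ are pairwise disjoint. By Lemma~\ref{lem:balls}, a nonempty set $P\subseteq C$ of $O(K^2)$ vertices meets all such balls. Let $r(x)=d(x,P)$. The set $B_x=\{z:d(x,z)<r(x)\}$ is empty or is a ball avoiding $P$, so $\mu(B_x)<1/K^2$. Distinct vertices $x,y$ form a hop if they are adjacent or $d(x,y)\le\max\{r(x),r(y)\}$.

(a) If $x,y$ are adjacent, take $Z=\Pi=\{x,y\}$. Otherwise assume $d(x,y)\le r(x)$. Let $Y$ be a shortest $x$--$y$ path and $\Pi=\{x,y\}$. Consider $z\in Y_\theta\setminus\{y\}$ and a nearest vertex $z'\in Y$. From $d(z,z')\le d(z,y)/3$ we get $d(z,z')\le d(z',y)/2$, and in particular $z'\ne y$. Hence
\[
d(x,z)\le d(x,y)-d(z',y)+d(z,z')<r(x).
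\]
So Observation~\ref{obs:smooth} applies with $U=B_x\cup\{y\}$. Let $Z=Y_\theta$ be the connected set it gives. From the inner end $z$ of an edge of $\partial Z$, go to $z'$ and then along $Y$ to its nearer end. This path stays in $Z$ and has length at most $2d(z,z')+d(z,\Pi)\le2d(z,\Pi)$. The price is at most $(2+1+24)/K$.

(b) The \emph{level} of a vertex is its distance from $A$ in hops. For $0\le i<K$, let $Y$ consist of the levels up to $i$, let $U_i$ consist of the levels $i-1,\dots,i+2$, and take $\Pi=P$. A vertex $z\in Y_\theta$ has $d(z,Y)\le r(z)$, so its level is at most $i+1\le K$. The inner end $u$ of an edge of $\partial Y_\theta$ has a neighbor outside $Y$, so its level is $i$ or $i+1$. A shortest path from $u$ to $P$ stays within distance $r(u)$ of $u$, hence within one hop of $u$, and so lies in $U_i$. Use these paths, with portals $P\cap U_i$. By Observation~\ref{obs:smooth}, some $\partial Y_\theta$ has price at most $|P\cap U_i|/K+13K\mu(U_i)$. Each vertex lies in at most four sets $U_i$, so the average of this bound over $i$ is at most $4|P|/K^2+156=O(1)$.
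\end{proof}

Call a set \emph{heavy} if it contains more than half of $M$. The next proof follows the separator argument of Alon, Seymour and Thomas~\cite{AST}, with hops in place of edges.

\begin{lemma}\label{lem:separator}
In polynomial time one can split $V(J)$ into two sides, each with at most $2|M|/3$ vertices of $M$, so that the edges between the sides have price $O(1)$.
\end{lemma}

\begin{proof}
It suffices to find $F$ of price $O(1)$ such that $J-F$ has no heavy component, since the components can then be grouped into two such sides. Assume that $J$ has a heavy component.

We maintain disjoint, connected, pairwise adjacent sets $D_1,\dots,D_r$ and a heavy component $C$ of $J-\bigcup_iD_i$. Initially $r=0$. For each $i$, the edges between $D_i$ and $C$ will be contained in a single one of the sets $F'$ built below, so they have price $O(1)$. At the start of a round, discard every $D_i$ with no neighbor in $C$. Let $A_i\neq\emptyset$ be the set of neighbors of $D_i$ in $C$. As $J$ has no $K_h$ minor, $r<h$, so the edges leaving $C$ have price $O(1)$.

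In each round we build a set $F'$ of edges of $J[C]$ with price $O(1)$. If $J[C]-F'$ has no heavy component, we return $F'$ together with the edges leaving $C$. Otherwise we call its heavy component $C'$ and update as follows.

\emph{Case 1: some $x\in C$ is within $K$ hops of every $A_i$.} This includes $r=0$. Fix a path of at most $K$ hops from $x$ to each $A_i$. Let $Z$ be the union of $\{x\}$ and the sets of Lemma~\ref{lem:hops}(a) for these hops. Then $Z$ is connected and meets every $A_i$, and $F'=\partial Z$ has price at most $27h+1$. The hop paths have at most $hK$ vertices, and the rest of $Z$ has measure at most $h/K$. So $|Z\cap M|\le hK+h|M|/K<|M|/2$, and $C'$ is a component of $J[C]-Z$. Add $D_{r+1}=Z$ and replace $C$ by $C'$.

\emph{Case 2: there is no such $x$.} Let $Z_i$ be the set of Lemma~\ref{lem:hops}(b) for $A_i$, and let $F'=\bigcup_i\partial Z_i$. If $C'$ meets $A_i$ then $C'\subseteq Z_i$. So $C'$ misses some $A_i$. Replace $D_i$ by the component $D_i'$ of $J-C'-\bigcup_{j\ne i}D_j$ that contains it. Replace $C$ by the component $C''$ of $J-D_i'-\bigcup_{j\ne i}D_j$ that contains $C'$. Since $A_i\subseteq D_i'$, we have $C''\subseteq C\setminus A_i$. By the maximality of $D_i'$, an edge from $D_i'$ to $C''$ ends in $C'$. It cannot start in $D_i$, since $C'$ misses $A_i$. So it starts in $C\setminus C'$ and belongs to $F'$.

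In both cases the invariant is kept and $C$ shrinks, so there are at most $N$ rounds.
\end{proof}

\subsection{Constructing the Hosts}

\begin{lemma}\label{lem:onehost}
Fix $h$ and $\eta\in(0,1)$. Let $J$ be $K_h$-minor-free, with $N$ vertices and integer weights of sum $\Omega$. In polynomial time one can find a host of $J$ of total weight at most $(1+\eta)\Omega$, with a tree decomposition of width $O(\log N)$.
\end{lemma}

\begin{proof}
Let $c\ge h$ bound the price in Lemma~\ref{lem:separator}. An integer $K\ge48c$, chosen below, stays fixed throughout a recursion. Each call receives a graph $J$ and a set $B$ of at most $10cK$ vertices. It returns a host and a tree decomposition whose root bag contains $B$. Within a call, $N$ and $\Omega$ refer to its own graph. If $N\le48cK$ or $J$ has no edges, return $J$ itself with a trivial decomposition of width at most $48cK$.

Otherwise apply Lemma~\ref{lem:separator} with $M=V(J)$, and also with $M=B$ if $|B|\ge8hK$. The common refinement has classes $A_1,\dots,A_4$, some possibly empty, with $|A_i|\le2N/3$ and $|A_i\cap B|\le8cK$. The two routings give a set $\Pi$ of at most $2cK$ portals and a path $Q_e$ for each edge $e$ between classes, with $\sum_e\omega(e)|Q_e|\le2c\Omega/K$. The set $U$ of portals and path vertices has size at most $2cK+2cN/K\le N/12$.

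Define a weighted graph $J_i$ on $A_i\cup U$. Start with the edges inside $A_i$. For each edge $e$ between classes with an end $v\in A_i$, add weight $\omega(e)$ along a walk from $v$ to the portal of $Q_e$. This walk is $Q_e$ if $Q_e$ starts at $v$, and otherwise it is $e$ followed by $Q_e$. Apart from its weights, $J_i$ is a subgraph of $J$ with at most $3N/4$ vertices. The total weight of the four graphs is
\[
\Omega+2\sum_e\omega(e)|Q_e|\;\le\;(1+4c/K)\,\Omega .
\]

Recurse on each $J_i$ with the set $(B\cap A_i)\cup\Pi$, which has at most $10cK$ vertices. Take disjoint copies of the returned hosts $H_i$ and identify the four copies of each portal, adding the weights of parallel edges. Call the result $H$. A vertex $v\in A_i$ is represented by its copy in $H_i$, and $\pi$ is inherited from the $H_i$. A new root bag $B\cup\Pi$ above the four root bags gives a tree decomposition, and (H2) is immediate.

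For (H1), glue the graphs $J_i$ in the same way to get a graph $J'$. Applying (H1) to each $H_i$ gives $\delta_H(X)\ge\delta_{J'}(X\cap V(J'))$. The weights of $J'$ are a sum of walks, one of weight $\omega(e)$ between the ends of each edge $e$ of $J$. A set that separates the ends of $e$ cuts this walk. Hence $\delta_{J'}(X\cap V(J'))\ge\delta_J(X\cap V(J))$.

The recursion has depth $O(\log N)$, so there are polynomially many calls. The width is at most $48cK$, and the total weight grows by a factor $(1+4c/K)^{O(\log N)}$. This is at most $1+\eta$ for a suitable $K=O(\log N)$.
\end{proof}

We finish with the multiplicative-weights argument that R\"acke~\cite{Racke} used to pass from distances to capacities.

\begin{proof}[Proof of Lemma~\ref{lem:hosts}]
Let $R=W/\eta$, and let $y$ be a positive probability vector on $E$. Replace each edge $e$ by a path of $\ell_e=\lceil Ry_e/\omega(e)\rceil$ edges, each of weight $\omega(e)$. The resulting graph $J$ is $K_h$-minor-free. It has total weight at most $(1+\eta)R$, and hence at most $n+2R$ vertices. Lemma~\ref{lem:onehost} gives a host $H$ of $J$ of total weight at most $(1+\eta)^2R$.

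The \emph{load} of an edge of $J$ is the weight of the edges of $H$ mapped onto it. On the path of $e$ choose an edge of least load $\lambda_e$, and map each inner vertex of the path to the end of $e$ on its side of the chosen edge. Composing this map with $\pi$ makes $H$ a host of $G$. Here (H1) holds because a set that separates the ends of $e$ cuts its path. For $Y\subseteq V$, the boundary $\delta_H(\hat Y)$ is the sum of $\lambda_e$ over the edges leaving $Y$. Also $\sum_e\ell_e\lambda_e\le(1+\eta)^2R$. So the ratios $a_e=\lambda_e/\omega(e)$ satisfy
\[
\sum_ey_ea_e\le(1+\eta)^2\qquad\text{and}\qquad a_e\le4R .
\]

Run this construction $T=\lceil4R\ln(2|E|)/\eta^2\rceil$ times. In each round take $y_e$ proportional to the product of $1+\eta a_e/(4R)$ over the earlier rounds. A round multiplies the sum of these products by at most $1+\eta(1+\eta)^2/(4R)$. Each factor is at least $(1+\eta)^{a_e/(4R)}$. Taking logarithms, the average of $a_e$ over the $T$ rounds is at most
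\[
\frac{\eta^2+\eta(1+\eta)^2}{\ln(1+\eta)}=1+O(\eta)
\]
for every edge $e$. Summing over the edges leaving $Y$ and rescaling $\eta$ proves the lemma.
\end{proof}

\end{document}
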